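\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\ii{\mathrm{i}}
\newcommand\go{\omega}
\newcommand\gf{\varphi}
\newcommand\gd{\delta}
\newcommand\gD{\Delta}
\newcommand\cA{\mathcal A}
\newcommand\logs{\log^{*}}
\newcommand\ett[1]{\mathbf 1\{#1\}}

\begin{document}
\title{Depths in some random balanced search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Insert $n$ keys in random order into a red--black tree. Experiments have
suggested that the average cost of a search is $\log_2 n+O(1)$. We show that
this is false: the cost exceeds $\log_2 n$ by an amount that tends to infinity,
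almost surely and in mean, at least as fast as a constant times $\log^* n$.
This holds for the bottom-up, top-down and left-leaning algorithms, and also for
B-trees of any fixed order, however the individual nodes are searched.

The proof considers the binary logarithms of the subtree sizes modulo 1. In a
nearly optimal tree they must be nearly aligned, and a translation to a
generalized P\'olya urn shows that they are not.

For AVL trees we show, by another argument, that the expected height is not
$\log_2 n+O(1)$, which disproves a conjecture recorded by Wirth.
The leading constants remain unknown for both kinds of trees.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For a binary tree $T$ with $n$ internal vertices, let $D(T)$ be the average
depth of its $n+1$ external vertices, and let $h(T)$ be their largest depth.
If $T$ is a search tree, these are the average and the largest number of
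comparisons in an unsuccessful search. Writing $\lg:=\log_2$, we always have
$h(T)\ge D(T)\ge\lg(n+1)$, and a perfectly balanced tree attains this bound
within an additive constant.

We consider the trees $T_n$ obtained by inserting $n$ keys in random order with
one of the classical rebalancing algorithms: red--black trees \cite{Bayer,GS},
B-trees \cite{BM} and AVL trees \cite{AVL}. These algorithms guarantee
$h(T_n)=O(\log n)$, and in simulations they come remarkably close to the
optimum. Their average-case analysis is an old open problem, see Knuth
\cite[Section 6.2.3]{Knuth} and Sedgewick \cite{LLRB}, and the simulations have
led to the hypothesis that the loss is bounded. Thus Sedgewick \cite{LLRB}
reports a cost of $\lg n-0.5$ for a successful search in a left-leaning
red--black tree, see also \cite[Section 3.3]{SW}. For AVL trees, Wirth
\cite[Chapter 4]{Wirth} records the conjecture that the expected height is
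$\lg n+c$ for a small constant $c$.

We show that the loss is unbounded in both cases. For red--black trees and
B-trees, $D(T_n)-\lg n\to\infty$ almost surely and in mean (Theorem~\ref{TB}).
For AVL trees, $\E h(T_n)-\lg n\to\infty$ (Theorem~\ref{TA}). Our lower bounds
are of order $\logs n$, and we have no reason to think that this is the true
order. In particular, we do not decide whether $\E D(T_n)\sim\lg n$, and we
prove nothing new about the average depth in AVL trees.

The earlier rigorous work known to us concerns a bounded number of levels at the
bottom of the tree. This \emph{fringe analysis} was begun by Yao \cite{Yao} for
2--3 trees and B-trees; see Eisenbarth et al.\ \cite{EZGMW} for higher orders,
Brown \cite{Brown} and Mehlhorn \cite{Mehlhorn} for AVL trees, and the survey
\cite{BY}. The fringe of a B-tree is a generalized P\'olya urn, as used by
Bagchi and Pal \cite{BP}, Aldous, Flannery and Palacios \cite{AFP}, and Chauvin,
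Gardy, Pouyanne and Ton-That \cite{CGPT}. A bounded number of levels contributes
only $O(1)$ to the depth, so such results cannot by themselves decide the
questions above.

Our method is taken from Janson \cite{SJ}, who studied the depths modulo $m$ in
random recursive trees and binary search trees by translating them to an urn and
taking the Fourier transform. We apply this to $\lg s$ modulo 1, where $s$ is the
size of a subtree. An exact halving does not change this residue. Consequently,
in a nearly optimal tree, the residues of the small subtrees inside a large one
nearly agree, and their first Fourier coefficient has modulus close to 1. On the
other hand, the subtrees on a given level form an urn, and we show that the urn
brings the modulus below $1/2$. This costs a fixed amount of depth, and the cost
is paid again on infinitely many scales. Unlike the urns in \cite{SJ}, ours are
far too large to diagonalize. We replace the explicit eigenvalues by an estimate
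that is uniform in the level.

Section~\ref{S:results} contains the definitions and the theorems. Red--black
trees and B-trees are treated in Section~\ref{S:B}. AVL trees, for which we have
no such urn, are treated in Section~\ref{S:AVL}.

\section{Definitions and results}\label{S:results}

We call the external vertices \emph{gaps}, and write $N:=n+1$ for their number.
The keys are i.i.d.\ with a continuous distribution, so each new key falls in a
uniformly random gap, independently of the earlier choices. We let $\logs n$ be
the number of times that $\lg$ has to be applied to $n$ to give a number that is
at most 1. The letter $C$ denotes constants that may change between occurrences
and depend only on the order $b$ below.

\subsection{B-trees and red--black trees}

Fix $b\ge3$. A \emph{multiway tree} of order $b$ is an ordered rooted tree where
all leaves have the same depth and every other node has between 2 and $b$
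children. A node with $d$ children stores $d-1$ keys, and the leaves are the
gaps. A \emph{$j$-node} is a node at distance $j$ above the leaves. The
\emph{shape} of a node $u$ is the ordered subtree rooted at $u$, and its
\emph{size} $s(u)$ is the number of gaps in that subtree. For a $j$-node,
\begin{equation}\label{size}
 2^j\le s(u)\le b^j .
\end{equation}

An insertion algorithm for multiway trees is \emph{local} if the following holds
for every $j\ge1$.
\begin{enumerate}
\item[(L)] An insertion in a gap below a $j$-node $u$ leaves the shapes of the
other $j$-nodes unchanged. It replaces $u$ by one $j$-node, or by two adjacent
$j$-nodes, whose shapes are determined by the shape of $u$ and the position of
the gap in it.
\end{enumerate}
The usual B-tree algorithm, which splits a node when it overflows, is local. So
is the top-down version, which splits every full node on the search path.

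A \emph{binary representation} of a multiway tree is a binary tree obtained by
replacing each node that has $d$ children by some binary tree with $d-1$ internal
vertices. This amounts to choosing a method for searching each node. The choices
are arbitrary and may depend on the whole history.

A red--black tree is a binary representation of a multiway tree of order 4, in
which a node consists of a black vertex and its red children \cite{GS}. Under
this correspondence the standard insertion algorithms are local:
\begin{enumerate}
\item[(i)] the bottom-up algorithm \cite[Chapter 13]{CLRS} splits a node with
three keys at its middle key when a fourth key arrives;
\item[(ii)] the top-down algorithm \cite{GS} splits every node with three keys on
the search path;
\item[(iii)] left-leaning red--black trees \cite[Section 3.3]{SW} and AA trees
\cite{Andersson} implement the usual insertion in 2--3 trees.
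\end{enumerate}

\begin{theorem}\label{TB}
Let $M_n$ be the multiway tree of order $b$ built from $n$ random keys by a local
algorithm, and let $T_n$ be any binary representation of $M_n$. Then, for
$n\ge2$,
\begin{equation}\label{tb1}
 \P\Bigl(D(T_n)<\lg n+\frac{\logs n}{120}-C\Bigr)\le Cn^{-3/2}.
\end{equation}
Consequently, $D(T_n)-\lg n\to\infty$ almost surely, and
\begin{equation}\label{tb2}
 \E D(T_n)\ge \lg n+\frac{\logs n}{120}-C .
\end{equation}
In particular, this holds for the red--black trees in \textup{(i)--(iii)}.
\end{theorem}

\begin{remark}
The average number of comparisons in a successful search is
$(1+1/n)D(T_n)-1$, see \cite[Section 6.2.2]{Knuth}, so it satisfies the same
bounds. Thus the formula $\lg n-0.5$ cannot hold asymptotically, with this or any
other constant. The theorem does not contradict its accuracy for practical
values of $n$.
\end{remark}

\begin{remark}
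Suppose that we sort $n$ random keys by searching for each of them in the tree
formed by its predecessors. Summing \eqref{tb2}, we see that the expected number
of comparisons is at least $n\lg n+\frac1{120}n\logs n-O(n)$. Binary insertion
and mergesort use only $n\lg n+O(n)$.
\end{remark}

\begin{remark}
Some assumption such as (L) is necessary. There are other algorithms that maintain
height $\lg n+O(1)$ in logarithmic amortized time, see Andersson and Lai
\cite{AL} and Fagerberg \cite{Fagerberg}.
\end{remark}

\subsection{AVL trees}

The \emph{height} of a vertex in a binary tree is the height of the subtree rooted
there, so gaps have height 0. In an \emph{AVL tree}, the heights of the two
children of any internal vertex differ by at most 1. The vertex is
\emph{balanced} if they are equal, and \emph{tilted} otherwise. We use the
standard insertion algorithm \cite[Section 6.2.3]{Knuth}, recalled in
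Section~\ref{S:AVL}.

\begin{theorem}\label{TA}
Let $T_n$ be the AVL tree built from $n$ random keys. Then, for $n\ge2$,
\begin{equation*}
 \E h(T_n)\ge\lg n+\frac{\logs n}{16}-C .
\end{equation*}
\end{theorem}

\begin{remark}
Since $h\ge D$, Theorem~\ref{TB} gives a bound of the same kind for the height of
a red--black tree. We cannot replace $h$ by $D$ in Theorem~\ref{TA}. The reason is
that a rotation in an AVL tree may break up a subtree because of the shape of its
sibling, so the analogue of (L) fails.
\end{remark}

In both proofs we use the continuous-time embedding of Athreya and Karlin
\cite{AK}: each gap receives a key at rate 1, independently of the other gaps,
and is then replaced by two gaps. The successive trees have the same distribution
as before. The gaps descending from a given gap form a Yule process, and these
processes are independent for different initial gaps. The size $\xi_t$ of such a
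process at time $t$ is geometric, with
\begin{equation}\label{yule}
 \P(\xi_t>i)=(1-e^{-t})^i,\qquad \E\xi_t=e^t,\qquad \E\xi_t^p\le p!\,e^{pt}
\end{equation}
for integers $i\ge0$ and $p\ge1$.

\section{B-trees and red--black trees}\label{S:B}

Define
\begin{equation*}
 \go:=\frac{2\pi}{\ln2}=9.064\ldots,\qquad
 \gf(y):=y^{1+\ii\go}=y\,e^{2\pi\ii\lg y}\quad(y>0),
\end{equation*}
and $\gf(0):=0$. The choice of $\go$ gives
\begin{equation}\label{half}
 2\gf(y/2)=\gf(y).
\end{equation}
For a $k$-node $v$ and $j<k$, let
\begin{equation*}
 Z_j(v):=\sum_{u}\gf(s(u)),
\end{equation*}
summing over the $j$-nodes $u$ below $v$. If $U$ is the $j$-node containing a
uniformly random gap below $v$, then $Z_j(v)/s(v)$ is the first Fourier
coefficient of the distribution of $\lg s(U)$ modulo 1.

We begin with a deterministic inequality. Let $x$ be an internal vertex of a
binary tree, whose two subtrees have $a$ and $a'$ gaps, and put
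\begin{equation*}
 \gd(x):=a\lg a+a'\lg a'-(a+a')\lg\frac{a+a'}2\ \ge0 .
\end{equation*}
The sum of $a+a'$ over all $x$ is $ND(T)$, and the remaining terms telescope. This
gives the well-known entropy identity
\begin{equation}\label{ent}
 N\bigl(D(T)-\lg N\bigr)=\sum_x\gd(x).
\end{equation}
For a binary representation of a multiway tree, let $\gD_{j,k}$ be the sum of
$\gd(x)$ over the vertices $x$ that belong to an $i$-node with $j<i\le k$.

\begin{lemma}\label{LF}
If\/ $1\le j<k$ and the multiway tree has height at least $k$, then
\begin{equation*}
 60\,\gD_{j,k}\ge N-\sum_v|Z_j(v)|,
\end{equation*}
where $v$ ranges over the $k$-nodes.
\end{lemma}

\begin{proof}
Let $c:=(a+a')/2$ and $r:=|a-a'|/2$. For $g\in C^2(0,\infty)$,
\begin{equation*}
 g(a)+g(a')-2g(c)=\int_{c-r}^{c+r}\bigl(r-|y-c|\bigr)g''(y)\,dy .
\end{equation*}
For $g(y)=y\lg y$, the left side is $\gd(x)$ and $g''(y)=1/(y\ln2)$. Moreover,
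$|\gf''(y)|=\go|1+\ii\go|/y$, and $\go|1+\ii\go|\ln2=2\pi|1+\ii\go|<60$. Hence, by
\eqref{half},
\begin{equation}\label{one}
 \bigl|\gf(a)+\gf(a')-\gf(a+a')\bigr|\le60\,\gd(x).
\end{equation}
Fix a $k$-node $v$. The vertices below $v$ that are counted in $\gD_{j,k}$,
including those of $v$ itself, form a binary tree whose leaves correspond to the
$j$-nodes below $v$. The sum of $\gf(a)+\gf(a')-\gf(a+a')$ over these vertices
telescopes to $Z_j(v)-\gf(s(v))$, which has modulus at least $s(v)-|Z_j(v)|$. Now
use \eqref{one} and sum over $v$.
\end{proof}

It remains to bound $\sum_v|Z_j(v)|$, which depends on the multiway tree only.
Fix $j$, and write
\begin{equation*}
 B:=b^j,\qquad \tau:=B^2 .
\end{equation*}
By (L), the $j$-nodes form a generalized P\'olya urn. The types are the finitely
many shapes that can occur, and a ball of type $u$ has activity $s(u)$. When it is
drawn, one of its gaps $g$ is chosen uniformly and the ball is replaced by a list
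$R(u,g)$ of one or two balls of total size $s(u)+1$. In continuous time this is a
multitype branching process, so the families of different $j$-nodes evolve
independently.

We use the following standard smoothing estimate, a quantitative relative of the
zero--two law \cite{OS}, instead of a bound on the second eigenvalue of the urn.
It does not depend on the number of types and does not need irreducibility.

\begin{lemma}\label{LS}
Let $(X_t)$ be a Markov chain on a finite set, with generator $Q$ and total jump
rates at most $\Lambda$. Then, for every complex function $f$, every initial
state and every $t>0$,
\begin{equation*}
 \bigl|\E (Qf)(X_t)\bigr|\le\sqrt{\Lambda/t}\,\|f\|_\infty .
\end{equation*}
\end{lemma}

\begin{proof}
Write $Q=\Lambda(P-I)$, where $P$ is a stochastic matrix. Then
$e^{tQ}=\sum_ip_i(t)P^i$ with $p_i(t):=e^{-\Lambda t}(\Lambda t)^i/i!$, and thus
\begin{equation*}
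 e^{tQ}Qf=\frac{d}{dt}e^{tQ}f=\sum_{i\ge0}\frac{i-\Lambda t}{t}\,p_i(t)P^if .
\end{equation*}
By the Cauchy--Schwarz inequality, $\sum_i|i-\Lambda t|p_i(t)\le\sqrt{\Lambda t}$.
\end{proof}

\begin{lemma}\label{LU}
Start the urn in continuous time with a single $j$-node $u$, and let $Z_u(t)$ be
the sum of $\gf(s(u'))$ over the $j$-nodes $u'$ present at time $t$. If $j$ is
large enough, then, for every $u$,
\begin{equation*}
 |\E Z_u(\tau)|\le0.46\,e^\tau s(u).
\end{equation*}
\end{lemma}

\begin{proof}
For a function $F$ of the type, the expected sum of $F$ over the balls at time $t$
is $(e^{t\cA}F)(u)$, where
\begin{equation*}
 (\cA F)(u):=\sum_g\Bigl(\sum_{u'\in R(u,g)}F(u')-F(u)\Bigr)
\end{equation*}
and $g$ ranges over the gaps of $u$; see \cite[Chapter V]{AN}. We have $\cA s=s$,
and we make the usual change of measure by this eigenfunction. Thus let
$Qf:=s^{-1}\cA(sf)-f$. Since the sizes in $R(u,g)$ add up to $s(u)+1$,
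\begin{equation}\label{Q}
 (Qf)(u)=\sum_g\sum_{u'\in R(u,g)}\frac{s(u')}{s(u)}\bigl(f(u')-f(u)\bigr).
\end{equation}
This is the generator of a Markov chain $(X_t)$ with jump rates at most
$B+1\le2B$, and $e^{t\cA}(sf)=e^ts\,e^{tQ}f$. From now on, let
\begin{equation*}
 f:=s^{\ii\go},\qquad \ell:=\ln s .
\end{equation*}
Then $\E Z_u(\tau)=e^\tau s(u)\E f(X_\tau)$, where $X_0=u$. Furthermore,
Lemma~\ref{LS} gives
\begin{equation}\label{small}
 |\E(Qf)(X_\tau)|\le\sqrt{2/B},\qquad
 |\E(Q\ell)(X_\tau)|\le\sqrt{2/B}\,\ln B .
\end{equation}

We compute $Q\ell$ and $Qf$ at an arbitrary type $u$. Write $s=s(u)$ and
$s_+=s+1$. Let the sizes in $R(u,g)$ be $p_gs_+$ and $(1-p_g)s_+$, with $p_g=1$ if
there is no split. Let $H(p):=-p\ln p-(1-p)\ln(1-p)$ and
\begin{equation*}
 \rho(u):=\frac{s_+}{s}\sum_gH(p_g)\ge0 .
\end{equation*}
Then \eqref{Q} yields
\begin{align}
 (Q\ell)(u)&=s_+\ln(s_+/s)-\rho(u),\label{Ql}\\
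 (Qf)(u)&=s_+\bigl(s_+^{\ii\go}-s^{\ii\go}\bigr)
 +\frac{s_+}{s}s_+^{\ii\go}\sum_g\bigl(\gf(p_g)+\gf(1-p_g)-1\bigr).\label{Qf}
\end{align}

We claim that
\begin{equation}\label{H}
 |\gf(p)+\gf(1-p)-1|\le4.05\,H(p),\qquad 0\le p\le1 .
\end{equation}
By symmetry we may assume $p\le1/2$. Note that $H(1/5)>1/2$. If $p\ge1/5$, the
left side is at most $2\le4H(p)$. If $p\le1/5$, then $H(p)\ge2.5p$ by concavity.
Since $|\gf'|=|1+\ii\go|<9.12$, the left side is then at most
$10.12p\le4.05H(p)$. This proves \eqref{H}.

By Taylor's formula, the first term in \eqref{Qf} is $\ii\go f(u)+O(1/s)$. Hence
\eqref{Qf}, \eqref{H} and \eqref{size} give
\begin{equation*}
 |(Qf)(u)-\ii\go f(u)|\le4.05\,\rho(u)+C2^{-j}.
\end{equation*}
Also, $\rho\le1+2^{-j}-Q\ell$ by \eqref{Ql}. We evaluate both inequalities at
$X_\tau$, take expectations and use \eqref{small}. This gives
\begin{equation*}
 \go\,|\E f(X_\tau)|\le4.05+C2^{-j}+CB^{-1/2}\ln B .
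\end{equation*}
The result follows because $4.05/\go<0.45$.
\end{proof}

We next show that the same cancellation takes place inside most nodes on a
sufficiently high level.

\begin{lemma}\label{LL}
There exists $j_0$ such that if $j\ge j_0$, $k:=b^{3j}$ and $b^k\le N^{1/10}$,
then the $k$-nodes $v$ of $M_n$ satisfy
\begin{equation*}
 \P\Bigl(\sum_v|Z_j(v)|>\frac N2\Bigr)\le CN^{-8/5}.
\end{equation*}
\end{lemma}

\begin{proof}
Note that $k=B^3$, and that $M_n$ has height at least $k$ by \eqref{size}. Let
$L:=B^3e^\tau$. We choose $j_0$ so large that Lemma~\ref{LU} applies and
\begin{equation}\label{j0}
 \sqrt{2/B}+6/B\le0.01,\qquad L2^{-k}=B^3e^{B^2}2^{-B^3}\le0.01 .
\end{equation}
In particular, $L\le N^{1/10}$. Let $m:=\lfloor Ne^{-\tau}\rfloor$, so that
$m\ge B^2$. Condition on $M_{m-1}$, which has $m$ gaps and height at least $j$, and
run the continuous-time process from this tree. Let $N(t)$ be the number of gaps
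at time $t$, and let $\sigma$ be the first time that $N(t)=N$. We may take $M_n$ to
be the tree at time $\sigma$.

Divide the $j$-nodes at time 0 into groups $G$ of consecutive nodes, with total
sizes $s_G\in[B^2,3B^2]$. This is possible since each node has size at most $B$.
At time $t$, the $j$-nodes descending from $G$ are consecutive. Let $S_G(t)$ be
their total size, and let $Z_G(t):=\sum_{u\in G}Z_u(t)$.

Say that $G$ is \emph{cut} if its descendants at time $\sigma$ do not all lie below
the same $k$-node. Each boundary between two consecutive $k$-nodes cuts at most one
group, so at most $N2^{-k}$ groups are cut. By the triangle inequality,
\begin{equation}\label{cut}
 \sum_v|Z_j(v)|\le\sum_G|Z_G(\sigma)|+\sum_{G\text{ cut}}S_G(\sigma).
\end{equation}
There are $|N(\tau)-N|$ insertions between the times $\sigma$ and $\tau$. Each of
them affects a single group, changing $Z_G$ by at most $2B+1\le3B$ and $S_G$ by 1.
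Define
\begin{equation*}
 Y_G:=|Z_G(\tau)|+S_G(\tau)\ett{S_G(\tau)>L}.
\end{equation*}
Then \eqref{cut} and \eqref{j0} imply
\begin{equation}\label{three}
 \sum_v|Z_j(v)|\le\sum_GY_G+0.01N+4B|N(\tau)-N| .
\end{equation}

The variables $Y_G$ are independent. We have $|Z_u(\tau)|\le S_u$, where $S_u$ is
the total size of the family of $u$ at time $\tau$, and
$\E S_u^2\le2s(u)^2e^{2\tau}$ by \eqref{yule} and Minkowski's inequality. The
families are independent, so
\begin{equation*}
 \E|Z_G(\tau)-\E Z_G(\tau)|^2\le2e^{2\tau}\sum_{u\in G}s(u)^2
 \le2Bs_Ge^{2\tau}\le\frac2Bs_G^2e^{2\tau}.
\end{equation*}
Similarly,
\begin{equation*}
 \E\bigl(S_G(\tau)\ett{S_G(\tau)>L}\bigr)\le\frac{\E S_G(\tau)^2}{L}
 \le\frac{2s_G^2e^{2\tau}}{L}\le\frac6Bs_Ge^\tau .
\end{equation*}
Together with Lemma~\ref{LU} and \eqref{j0}, these estimates give
$\E Y_G\le0.47s_Ge^\tau$. Hence
\begin{equation*}
 \E\sum_GY_G\le0.47me^\tau\le0.47N .
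\end{equation*}

For independent centred real variables $\zeta_i$ we have
$\E(\sum_i\zeta_i)^4\le3(\sum_i\|\zeta_i\|_4^2)^2$. Since $Y_G\le2S_G(\tau)$,
\eqref{yule} gives $\|Y_G\|_4\le CL$, and there are at most $N$ groups. Thus, by
Markov's inequality,
\begin{equation*}
 \P\Bigl(\sum_GY_G>0.48N\Bigr)\le CL^4N^{-2}.
\end{equation*}
Finally, $N(\tau)$ is a sum of $m$ independent copies of $\xi_\tau$, and
$|me^\tau-N|\le e^\tau$. The same moment inequality gives
$\|N(\tau)-N\|_4\le CN^{1/2}e^\tau$, and therefore
\begin{equation*}
 \P\bigl(4B|N(\tau)-N|>0.01N\bigr)\le CL^4N^{-2}.
\end{equation*}
These bounds are uniform in $M_{m-1}$, and $L^4\le N^{2/5}$. The lemma now follows
from \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
Since $D(T_n)\ge\lg N$, we may assume that $n$ is large. Take $j_0$ from
Lemma~\ref{LL} and define $j_{i+1}:=b^{3j_i}$. Let $K$ be the largest index with
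$b^{j_K}\le N^{1/10}$. Each step of the recursion is a single exponentiation, so
$|K-\logs n|\le C$.

By Lemmas \ref{LF} and~\ref{LL}, with probability at least
$1-CKN^{-8/5}\ge1-Cn^{-3/2}$ we have
\begin{equation*}
 \gD_{j_i,j_{i+1}}\ge N/120,\qquad i=0,\dots,K-1 .
\end{equation*}
These $K$ sums are over disjoint sets of vertices, and all $\gd(x)$ are
non-negative. Hence \eqref{ent} gives $D(T_n)\ge\lg N+K/120$ on this event, which
proves \eqref{tb1}. The almost sure statement follows by the Borel--Cantelli
lemma, and \eqref{tb2} follows since $D(T_n)\ge\lg n$ always.
\end{proof}

\section{AVL trees}\label{S:AVL}

Here the idea is that a height close to $\lg n$ forces many consecutive levels to
consist almost entirely of balanced vertices, and that such a state lasts only
for a short time.

We first recall the algorithm. Suppose that a key falls in the gap $x_0$, with
ancestors $x_1,x_2,\dots$. Let $r\ge0$ be the largest index such that
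$x_1,\dots,x_r$ are all balanced. Then $x_i$ has height $i$ for $i\le r$, and
placing the key raises this height to $i+1$. We say that $x_0,\dots,x_r$
\emph{grow}. If $x_r$ is the root, or if it was the lower child of $x_{r+1}$,
nothing more happens. Otherwise $r\ge1$, and a single or double rotation is made at
$x_{r+1}$. It gives the three vertices $x_{r-1},x_r,x_{r+1}$ the heights $r,r,r+1$
in some order, and changes no other height.

We note two consequences. First, a subtree that does not receive the key remains a
subtree. A subtree that receives the key, and whose root does not grow, remains a
subtree of the same height (possibly with a new root), and nothing changes above
it. Secondly, the multiset of heights of the internal vertices gains exactly one
element, namely $r+1$ without a rotation and $r$ with one. This is a form of the
amortized analysis of Mehlhorn and Tsakalidis \cite{MT}. Let
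\begin{equation*}
 \mu_k:=1+\#\{\text{vertices of height}>k\}.
\end{equation*}
We conclude that $\mu_k$ and the height of the tree never decrease, and that
\begin{equation}\label{grow}
 \text{$\mu_{j-1}$ increases by 1 whenever a vertex of height $j$ grows.}
\end{equation}

Consider now a fixed AVL tree with $N$ gaps and height $h$. Let $\nu_k$ be the
number of vertices of height $k$, and let $\beta_k$ of them be tilted. Removing the
vertices of height greater than $k$ leaves $\mu_k$ subtrees, each of height $k$ or
$k-1$, and so $\mu_k=\nu_k+\beta_{k+1}$. Also $\nu_k=\mu_{k-1}-\mu_k$. Hence, with
$e_k:=\beta_{k+1}/\mu_k\in[0,1]$,
\begin{equation}\label{mu}
 \mu_{k-1}=(2-e_k)\mu_k,\qquad 1\le k\le h .
\end{equation}
Since $\mu_0=N$ and $\mu_h=1$, it follows that
\begin{equation}\label{he}
 h-\lg N=-\sum_{k=1}^h\lg\Bigl(1-\frac{e_k}2\Bigr)\ge\frac12\sum_{k=1}^he_k .
\end{equation}
We call an interval of levels $[J,j]\subseteq[1,h]$ \emph{flat} if
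$\sum_{k=J}^je_k\le1/8$.

\begin{lemma}\label{LA}
Let $J\ge5$ and $j:=4^J$. Start the continuous-time process from any AVL tree with
at least $2^j$ gaps. Then
\begin{equation*}
 \int_0^1\P\bigl([J,j]\text{ is flat at time }t\bigr)\,dt\le\frac{17(j+2)}{j^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta:=j^{-2}$, and condition on a tree at time $t$ for which $[J,j]$ is flat.
Let $v$ have height $j$. A descendant $u$ of height $J$ is \emph{exposed} to $v$ if
all vertices on the path from $v$ to the parent of $u$ are balanced. At most
$2^{j-J}$ vertices are exposed to $v$, and a tilted vertex of height $k\in(J,j]$
in the subtree of $v$ lowers this number by at most $2^{k-J}$. By \eqref{mu},
$\beta_k=e_{k-1}\mu_{k-1}\le2^{j-k+1}e_{k-1}\mu_j$, while $\nu_j=(1-e_j)\mu_j$.
The total number of exposed pairs $(u,v)$ is therefore at least
\begin{equation*}
 2^{j-J}\nu_j-\sum_{k=J+1}^j2^{k-J}\beta_k
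 \ge2^{j-J}\mu_j\Bigl(1-2\sum_{k=J}^je_k\Bigr)\ge\frac34\,2^{j-J}\mu_j .
\end{equation*}
Call $v$ \emph{good} if at least $2^{j-J-1}$ vertices are exposed to it. There are
at most $\mu_j$ vertices of height $j$, so at least $\mu_j/2\ge\mu_{j-1}/4$ of them
are good.

Fix a good vertex $v$. If a child of a vertex on one of the balanced paths from
$v$ grows, then so does $v$. Thus, until $v$ grows, these paths remain balanced,
and each exposed subtree keeps its height $J$ and has at most $2^J$ gaps. In
particular, $v$ has grown by the time that a gap of an exposed subtree has more
than $2^J$ descendant gaps. Choose one gap in each exposed subtree. By
\eqref{yule} and independence, the probability that $v$ does not grow during
$(t,t+\eta]$ is at most
\begin{equation*}
 \Bigl(1-(\eta/2)^{2^J}\Bigr)^{2^{j-J-1}}\le e^{-2}<\frac14 .
\end{equation*}
Here we used $1-e^{-\eta}\ge\eta/2=2^{-4J-1}$, and $4^J-J-1-2^J(4J+1)\ge1$ for
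$J\ge5$.

By Markov's inequality, with probability at least $1/2$, at least half of the good
vertices grow during $(t,t+\eta]$. Their subtrees are disjoint, so they first grow
at different insertions. By \eqref{grow}, $\mu_{j-1}$ then increases by a factor of
at least $9/8$.

Now remove the conditioning and let $F(t):=\E\ln\mu_{j-1}(t)$. This function is
non-decreasing, and since $\frac12\ln\frac98>\frac1{17}$, we have shown that
\begin{equation*}
 \P\bigl([J,j]\text{ is flat at time }t\bigr)\le17\bigl(F(t+\eta)-F(t)\bigr).
\end{equation*}
The integral of the right side over $[0,1]$ is at most $17\eta(F(2)-F(0))$. Let
$N(t)$ be the number of gaps at time $t$. Then $F(2)\le\ln\E N(2)=\ln N(0)+2$, while
$F(0)\ge\ln N(0)-j$ by \eqref{mu}. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
We may assume that $n$ is large. Start the continuous-time process from
$T_{\lfloor n/4\rfloor}$, so that $N(0)=\lfloor n/4\rfloor+1$. Define $J_1:=5$,
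$j_i:=4^{J_i}$ and $J_{i+1}:=j_i+1$, and let $K$ be the largest index with
$j_K\le\lg N(0)$. Then $|K-\logs n|\le C$.

Let $W(t)$ be the number of the disjoint intervals $[J_i,j_i]$, $1\le i\le K$, that
are not flat at time $t$. Since $\sum_i17(j_i+2)/j_i^2<1$, Lemma~\ref{LA} shows that
$\E W(t)\ge K-1$ for some $t\in[0,1]$. By \eqref{he}, the tree at this time has
height at least $\lg N(0)+W(t)/16$. If $N(1)\le n+1$, the same is true of $T_n$,
because the height never decreases. In any case $h(T_n)\ge\lg N(0)$. Thus
\begin{equation*}
 \E h(T_n)\ge\lg N(0)+\frac{K-1}{16}-\frac K{16}\P\bigl(N(1)>n+1\bigr).
\end{equation*}
Since $\E N(1)=eN(0)$ and $e<4$, Chebyshev's inequality shows that the last
probability is $O(1/n)$, which completes the proof.
\end{proof}

\end{document}
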